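\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=14cm,height=22.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\df}[1]{\textsl{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\NB}{N^B_{(r,s)}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sign}{sign}
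\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{A Correspondence Theorem for broccoli invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 14T90, 14N10, 14P25}
\keywords{Tropical geometry, real enumerative geometry, broccoli curves, Welschinger numbers}

\begin{document}

\begin{abstract}
We show that every broccoli invariant of Gathmann, Markwig and Schroeter is a count of real algebraic curves, with Welschinger signs, through real and complex conjugate points. The ends may have arbitrary directions and weights, and some of them may be fixed. The points can be in any general position, not necessarily close to the tropical limit. Besides the curves of the given degree, the count involves curves of other degrees and reducible curves, with explicit combinatorial multiplicities. An example shows that such additional curves cannot be avoided.
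\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on broccoli invariants}

The number of real rational curves in a linear system that pass through $r$ real points and $s$ pairs of complex conjugate points depends on the position of the points. On a Del Pezzo surface, Welschinger removed this dependence by counting each curve $C$ with the sign $(-1)^{m(C)}$, where $m(C)$ is its number of solitary nodes \cite{Wel05}. In the toric case these invariants can be computed tropically, by \cite{Mik05} for $s=0$ and by \cite{Shu06} in general.

Gathmann, Markwig and Schroeter found a second tropical model for them \cite{GMS13}. They defined broccoli invariants $\NB(\Delta,F)$ for every collection $\Delta$ of directions of ends and every set $F$ of fixed ends, proved that these numbers do not depend on the tropical conditions, and identified them with Welschinger invariants for toric Del Pezzo degrees. For $s=0$ the construction includes the rational tropical relative invariants of \cite{IKS09}. In other degrees the signed count of real curves is in general not invariant, even close to the tropical limit \cite[section 7.2]{ABL11}. Whether broccoli invariants then have an algebraic meaning was left open in \cite[section 1.2]{GMS13}.

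Broccoli invariants have since been refined \cite{GS19}, extended to positive genus in various situations \cite{SS18,SS24,Mev24}, and related to complex characteristic numbers through their refinement \cite{SS24}. On the real side there are two kinds of results for general degrees. Close to the tropical limit, there are correspondence theorems for real points \cite{Mik05,AB20}, and Shustin and Sinichkin prove invariance in every genus when all conjugate pairs lie on the toric boundary \cite{SS26}. Away from this limit, there are invariants for which the intersection points with the boundary are prescribed \cite{Mik17,IS23,Shu23}. These results do not cover broccoli invariants with conjugate points in the interior, and they do not describe what happens to non-fixed tangencies away from the tropical limit.

\subsection{The content of this paper}

We give an algebraic meaning to all broccoli invariants. Our main result, theorem \ref{thm-main}, states that for all $\Delta$, $F$, $r$, $s$ and every general real configuration $\calP$ of conditions in $(\CC^*)^2$
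\[ \NB(\Delta,F)=\sum_C \kappa(C)\cdot(-1)^{m(C)}. \]
The sum runs over real curves through $\calP$ with rational components. The multiplicity $\kappa(C)$ is given by a combinatorial rule that uses only the ends of the components and the distribution of the conditions among them. In particular, the right hand side is a Welschinger type invariant for arbitrary toric surfaces and arbitrary tangency conditions along the boundary.

As an illustration, fix a real line $L\subset\PP^2$ and six general points, of which $s$ pairs are complex conjugate and the others real. The signed number $W$ of real rational cubics through these points with inflection tangent $L$ is the non-invariant number of \cite{ABL11}. Let $n$ be the number of real points for which the conic through the other five points has no real point on $L$. Then our theorem says that
\[ W-2n=3-2s. \]
One would prefer a formula with curves of degree $\Delta$ only. This is impossible, whatever multiplicities one uses: in proposition \ref{prop-nogo} the broccoli invariant is $4$, but for an open set of configurations there is no real curve of degree $\Delta$.

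The idea of the proof is that the signed count can jump only when two non-fixed ends run into each other. Two real ends of directions $v$ and $v'$ then produce the same jump, up to an explicit factor, as two conjugate ends of total direction $v+v'$. On their way the real ends may pick up further rigid curves, along a tropical path that we call a string. Replacing conjugate ends by strings therefore cancels the jumps. To control this replacement, and to identify the result, we use the Lie algebra whose structure constants are the vertex multiplicities of broccoli curves.

Several ingredients come from earlier work. Our strings are modeled on those of the unbounded bridges in \cite[section 5]{GMS13}. They consist of broken lines in the sense of \cite{Gro10}, and the link between refined multiplicities and the quantum torus is due to \cite{FS15,Man15}. Correction terms for real counts occur in \cite{Wel06} and, for $(-2)$-curves, in \cite{BP13}. Our relation between real and conjugate ends is analogous to the matrix factorization attached to a real toric variety in \cite{SeSo24}. The sign computation is a variant of Mikhalkin's formula for the quantum index \cite{Mik17} (see also \cite{IS26}), and our treatment of the tropical limit is in the spirit of \cite{Shu06,Gro14,Blo20}.

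In section \ref{sec-curves} we orient the moduli spaces of real curves and compare the resulting signs with those of Welschinger. Section \ref{sec-strings} defines strings and the multiplicities $\kappa(C)$, and section \ref{sec-words} develops the algebra needed to handle them. We study the tropical limit in section \ref{sec-limit} and the jumps in section \ref{sec-walls}. The main theorem and examples follow in section \ref{sec-main}.

\section{Real curves and their signs}\label{sec-curves}

We write $\TT=(\CC^*)^2$ and $\TT_\RR=(\RR^*)^2$. For $t\in\CC^*$ and $v\in\ZZ^2$ let $t^v\in\TT$ be the point whose coordinates are the corresponding powers of $t$. The determinant of two vectors is denoted $u\wedge v$. A vector is \df{even} if it lies in $2\ZZ^2$ and \df{odd} otherwise, and its \df{weight} $\omega(v)$ is the greatest common divisor of its entries. We begin with the numbers that we want to interpret.

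\begin{definition}[Broccoli invariants, see {\cite[definitions 2.17, 3.1, 3.5]{GMS13}}]\label{def-broccoli}
Let $\Delta=(v_1,\dots,v_n)$ be non-zero vectors in $\ZZ^2$ with sum $0$, let $F\subset\{1,\dots,n\}$, and assume $r+2s+|F|=n-1$. Consider rational plane tropical curves with labeled ends of directions $v_k$, with $r$ real and $s$ complex markings, and with oriented edges, such that exactly the ends in $F$ point inwards. We use the following types of vertices, where $a$ is the absolute value of the determinant of two adjacent directions.
\[\begin{array}{|c|c|c|c|c|}\hline
\text{type}&\text{marking}&\text{incoming}&\text{outgoing}&m_V\\\hline
(1)&\text{real}&&\text{odd, odd}&1\\
(2)&&\text{odd, odd}&\text{odd}&i^{a-1}\\
(3)&&\text{odd, even}&\text{odd}&a\,i^{a-1}\\
(4)&&\text{even, even}&\text{even}&a\,i^{a-1}\\
(5)&\text{complex}&&\text{odd, odd, odd}&a\,i^{a-1}\\
(6)&\text{complex}&&\text{odd, odd, even}&i^{a-1}\\
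(7)&\text{complex}&&\text{even, even}&1\\\hline
\end{array}\]
A \df{broccoli curve} has only vertices of types (1) to (6). Its multiplicity is $\prod_k i^{\omega(v_k)-1}\prod_Vm_V$. The \df{broccoli invariant} $\NB(\Delta,F)$ is the sum of the multiplicities of all broccoli curves whose markings and fixed ends lie on given general points and lines, divided by the number of permutations of the non-fixed ends that preserve their directions. It does not depend on these points and lines \cite[theorem 3.6]{GMS13}.
\end{definition}

\begin{definition}[Conditions]
Let $J$ be a finite set of \df{labels}. Each label stands for a real point, a complex point, or a fixed end with a direction $v_j\ne0$. A fixed end is called real if $v_j$ is odd and complex otherwise; for points we set $v_j=0$. A \df{configuration} $\calP=(P_j)_{j\in J}$ has $P_j\in\TT_\RR$ for real and $P_j\in\TT$ for complex labels. It is \df{general} if its real coordinates (real and imaginary parts for complex labels) are algebraically independent over $\QQ$.
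\end{definition}

\begin{definition}[Components]\label{def-comp}
A \df{rational curve} is a map
\[ f(t)=\gamma\cdot\prod_k(t-t_k)^{u_k} \]
from a punctured $\PP^1$ to $\TT$, up to reparametrization. The \df{punctures} $t_k$ are distinct, and their \df{orders} $u_k\ne0$ add up to $0$. There may be further distinct \df{marked points}. Some punctures may be \df{fixed}, which means that they carry a non-zero tangent vector $\lambda$, the \df{framing}. The \df{value} at a marked point is its image, and the value at a fixed puncture is the coefficient $P\in\TT$ in $f(t)\sim P\cdot((t-t_k)/\lambda)^{u_k}$. The \df{index} of $f$ is
\[ \#\{\text{non-fixed punctures}\}-\#\{\text{marked points}\}-1. \]
A \df{component} is either
\begin{enumerate}
\item a rational curve of index $0$ that is real for the standard conjugations on $\PP^1$ and $\TT$, and whose real punctures have odd order; or
\item a pair $\{f,\bar f\}$ of conjugate rational curves of index $0$, with a chosen non-fixed end called its \df{stem}.
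\end{enumerate}
Here a real puncture of order $u$ is a \df{real end} of direction $u$, and two conjugate punctures of order $u$ form a \df{complex end} of direction $2u$. Real and complex markings are defined in the same way. The component passes \df{through $\calP$} with label set $K\subset J$ if its markings and fixed ends are labeled by $K$, are of the prescribed kinds and directions, and have the values $P_j$ resp.\ $P_j,\bar P_j$. Non-fixed ends are not labeled.
\end{definition}

Thus a fixed end passes through a given point of the toric boundary. Its framing is then unique in the real case, and can be chosen in $\omega(v_j)/2$ ways in the complex case.

\begin{definition}[Multiplicity of a component]
For a real component $C$ with at least three punctures let $m(C)$ be its number of solitary nodes, i.e.\ of points $t$ in the upper half plane with $f(t)\in\TT_\RR$. For all other components set $m(C)=0$. If $C$ has $k$ complex ends, fixed or not, we define
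\[ \mu(C)=(-1)^{m(C)}\,2^k\prod_{\text{ends }v}i^{\omega(v)-1}\quad\text{in case (a)},\qquad \mu(C)=(-2i)^{k-2}\quad\text{in case (b)}. \]
\end{definition}

The aim of this section is to express $\mu(C)$ by an orientation.

\begin{construction}[Moduli spaces and orientations]\label{con-or}
Fix the discrete data of a real curve of index $0$, with all ends labeled. For the moment, real punctures may have any order, including $0$. Let $M$ be the space of these curves modulo $\PSL_2(\RR)$. So each real curve occurs twice in $M$, once for each choice of the upper half plane. We represent complex ends and markings by their points in this half plane, and denote by $\ev$ the map that records all values. The real curves through $\calP$ are then found by solving $\ev=\calP$, where $\calP$ is always understood up to conjugating some of the $P_j$.

Orient $\TT$ as a complex manifold, and $\TT_\RR$ by the logarithms of the absolute values. Since the index is $0$, the total number $N$ of real markings and non-fixed real ends is odd. Take the wedge product of the differentials of their positions in cyclic order, and multiply it by the following factors of even degree: the orientation of $\gamma\in\TT_\RR$, the form $dt_k\wedge d\log|\lambda|$ for each real fixed end, and the complex orientation for each non-real position and framing. We orient $\PSL_2(\RR)$ as the space of cyclically ordered triples, and $M$ so that $\PSL_2(\RR)\times M$ has the orientation just described. The \df{twisted orientation} of $M$ is this orientation multiplied by
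\[ i^{\,1-r-r'+A},\qquad A=\sum_{k<l}v_k\wedge v_l. \]
Here $r$ and $r'$ are the numbers of real markings and real fixed ends, and the $v_k$ are the directions of all ends, with the real ones in cyclic order. Modulo $4$, the number $A$ does not depend on the starting point or on the places of the complex ends in this list. It has the parity of the number of odd ends, since the indicator function of the odd vectors is a quadratic form modulo $2$ with polarization $\wedge$. So the twist is $\pm1$ if all real ends are odd.

At a regular point of $\ev$ let $\sigma$ be the sign of $\det d\ev$ for the twisted orientation. We set $\tilde\mu=\sigma\cdot(-2i)^k$ for a real curve with $k$ complex ends, and $\tilde\mu=(-2i)^{k-2}$ for a conjugate pair.
\end{construction}

\begin{construction}[Degenerate curves]\label{con-deg}
Let $\tau$ be the dual tree, with its involution, of a stable degeneration of the punctured and marked $\PP^1$. Balancing assigns an order to each node. Near the corresponding stratum, $M$ has as coordinates the point of the stratum, $\gamma$, the framings, and gluing parameters $q_e$, which are positive for real nodes and non-zero complex numbers for pairs of nodes. Every difference of special points is a monomial in the $q_e$ times a unit. Hence
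\begin{equation}\label{eq-approx} \ev=\ev_\tau\cdot\big(1+O(\max|q_e|)\big), \end{equation}
where $\ev_\tau$ is monomial in $\gamma$, the framings and the $q_e$. This estimate is locally uniform on the stratum, and it holds for first derivatives in logarithmic coordinates as well.

Let $M_\tau$ be the space with the same coordinates and twisted orientation, but without the requirement that the $q_e$ be small. Its points are collections of curves $f_V$, one for each vertex, with matching leading coefficients at the nodes. Multiplying $\gamma$, the $q_e$ and the framings by positive factors $e^{-\ell}$ gives a free and proper action of a real vector space $V_\tau$ on $M_\tau$. An element of $V_\tau$ is a symmetric tropical curve of type $\tau$, with edge lengths of any sign, together with a point on the line of each fixed end. The map $\ev_\tau$ is equivariant for the tropical evaluation map $V_\tau\to(\RR^2)^J$. The same construction applies to conjugate pairs.

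For a side $B$ of an edge of $\tau$, let $d(B)$ be its number of non-fixed punctures minus its number of marked points. This is the index of $B$ if the edge is counted as a non-fixed puncture. The values for the two sides add up to $1$, and we say that the edge is \df{of type $(0,1)$} if they are $0$ and $1$. A single puncture counts as a side with $d=0$ if it is fixed, and with $d=1$ otherwise.
\end{construction}

\begin{remark}[Dimensions]\label{rem-dim}
All these spaces and maps are semialgebraic over $\QQ$, so a general configuration is a regular value of all of them. For curves of index $d$, degenerate or not, the dimension of the moduli space exceeds that of the space of conditions by $d$ in the real case and by $2d$ for conjugate pairs. In particular, a general configuration lies on no curve of negative index, and on finitely many components with given ends.
\end{remark}

\begin{lemma}[Flipping and gluing]\label{lem-glue}\leavevmode
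\begin{enumerate}
\item Exchanging the two half planes multiplies the twisted orientation by $-1$ for each even real end.
\item Cut $\tau$ at a node of type $(0,1)$ and its conjugate. Make the node a non-fixed end on the side with $d=0$, and a fixed end on the other side. Then a point of $M_\tau$ consists of a curve of the first kind, and a curve of the second kind whose value at the new fixed end is prescribed by the first. The twisted orientations multiply, and so do the numbers $\tilde\mu$.
\item Assume that all real ends are odd and that $\tau$ has a real node of type $(0,1)$ whose order is even, possibly $0$. Then $M_\tau$ has an involution that commutes with $V_\tau$, preserves the conditions, and reverses the twisted orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let there be $n'$ non-fixed real ends, $k'$ non-fixed complex ends and $s$ complex markings, so that $(N+1)/2=n'+k'-s$. The reflection $t\mapsto-\bar t$ preserves the orientations of $\PSL_2(\RR)$ and of the target. It multiplies the untwisted orientation by
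\[ (-1)^{N(N+1)/2+r'+k'+s}=(-1)^{n'+r'}. \]
It also replaces $A$ by $-A$, which gives a factor $-1$ for each odd end.

(b) Let the node be real, with position $t_0$ on the first curve. Choose the half plane of the second curve so that the new framing is positive, and put this end at infinity. The framing then determines a coordinate $t'$ up to translation, and the gluing is given by $t=t_0+t'$. A positively framed point is a limit of two points in increasing order. So by our orientation of $\PSL_2(\RR)$, the product of $dt_0$ with the orientation of the second space is the wedge product belonging to its remaining special points. Gluing thus replaces $dt_0$ by an odd number of consecutive differentials, and all other factors have even degree. Moreover, $r$, $r'-1$ and $A$ are additive.

For non-real nodes the part that is cut off has complex coordinates, its values are holomorphic in them, and $A$ does not change modulo $4$. In all cases the exponents of $-2i$ add up.

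(c) Exchange the half planes on the side with $d=1$, and then change the sign of the framing at the node. As the order is even, the value there is preserved. The orientation is reversed by (a) and (b).
\end{proof}

\begin{lemma}[Vertices]\label{lem-vertex}
Consider a vertex of one of the types (1) to (5) or (7), with $a\ne0$ in the cases (2) to (5). Regard its odd edges as real ends, its even edges as complex ends, and its incoming edges as fixed. Then the sum of $\tilde\mu$ over the corresponding curves through given conditions is $m_V$. Here the curves are conjugate pairs for (4) and (7), and real otherwise. The real conditions can be arbitrary, provided that the complex ones are general.
\end{lemma}

\begin{proof}
For (1) and (7) there is one curve, with $\tilde\mu=1$. For (2), (3) and (4) put a framed fixed end at infinity, the real one in case (3). Its value determines $\gamma$. Put the non-fixed end, of direction $v$, at $0$, and the other fixed end, of direction $u$, at $b$.

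In case (2) the remaining value is $\gamma\, b^v\lambda^u$. As $v\wedge u$ is odd, there is exactly one real solution $(b,\lambda)$. Its Jacobian has the sign of $b\cdot(v\wedge u)$, and $A=\sign(b)\cdot(v\wedge u)$. Hence $\sigma=i^{a-1}$.

In case (3) the value is $\gamma\,b^v((b-\bar b)\lambda)^{u/2}$. This is a monomial map of degree $a/2$ in the complex variables $b$ and $(b-\bar b)\lambda$. By generality $b$ is not real for any solution, and the solutions in the lower half plane account for the conjugate condition. So we get $a/2$ curves with positive Jacobian and $\tilde\mu=-2i\cdot i^a$.

In case (4) the monomial map has degree $a/4$, and the second condition can be conjugated relative to the first. The sum is therefore $-2i\cdot a/2=a\,i^{a-1}$.

In case (5) write $f=\gamma\,t^u(t-1)^v$. The condition prescribes $u\arg z+v\arg(z-1)$ modulo $\pi$ at the marking $z$. This gives $a$ pairs of lines through $0$ and $1$, hence $a$ curves. On the upper half plane the map $z\mapsto(\arg z,\arg(z-1))$ has positive Jacobian, whereas listing both absolute values before both arguments reverses the orientation of $\TT$. So $\sigma=-\sign(u\wedge v)\,i^{1+u\wedge v}=i^{a-1}$.
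\end{proof}

\begin{proposition}[Orientations and Welschinger signs]\label{prop-sign}
Every component through a general configuration satisfies $\tilde\mu=\mu$.
\end{proposition}

\begin{proof}
This is clear for conjugate pairs and for curves with two punctures. So let $f$ be real with $n\ge3$ punctures, and set $\varphi=f'/f=\sum_ku_k/(t-t_k)$. The curve is a generic point of $M$ and a regular point of $\ev$.

\textbf{Step 1:} $\sigma$ depends only on $f$, and not on the markings and framings. A first order deformation gives a form $\psi=(\delta\log f\wedge\varphi)\,dt$ with at most simple poles at the punctures. The space of all real forms of this kind has dimension $n-1$. In $d\ev$ we can use the position of a marking to eliminate the part of its value along $\varphi$, and a framing to eliminate the part along $u_k$. There remain the values of $\psi$ at the markings and its residues at the fixed ends. So regularity implies that all forms occur. In particular, $\varphi\,dt$ has no zeros, and the $u_k$ span the plane.

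By lemmas \ref{lem-glue} (b) and \ref{lem-vertex} we can replace each fixed end by a non-fixed one with a marking close to it. Now move the markings. The determinant of the evaluation of forms is of Vandermonde type. It changes sign exactly when a real marking passes another real special point, and so does our orientation. Finally, replace two real markings $p\pm\delta$ by the complex marking $p+i\delta$, for small $\delta>0$. In both cases the conditions are to first order equivalent to those on $\log f(p)$ and $\delta\varphi(p)$. The two orientations of the target differ by a transposition, and this is compensated by the factor $i^{-r}$. These operations connect any two choices of markings and framings.

\textbf{Step 2:} Choose a generic $\xi\in\RR^2$. The vector $\varphi$ is parallel to $\xi$ at $n-2$ distinct points $z_l$. Let $\rho$ be the sum of $\sign(\varphi'\wedge\varphi)$ over the real ones. We claim that $\sigma=i^{A-\rho}$.

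By step 1 we may assume that there is just one real marking, at infinity, and that all punctures are fixed except for two real or two conjugate ones. We use these three points to remove $\PSL_2(\RR)$, which introduces no sign. After eliminating the framings, the condition at $t_k$ prescribes $\sum_{l\ne k}(u_l\wedge u_k)\log(t_k-t_l)$. The Jacobian matrix of these functions is the matrix of the quadratic form
\[ L(y)=\sum_{k<l}\frac{u_k\wedge u_l}{t_l-t_k}\,(y_k-y_l)^2, \]
restricted to the vectors that vanish at the two non-fixed punctures. This subspace is complementary to the vectors $(1)_k$ and $(t_k)_k$ in the radical of $L$. For $y(z)=(1/(z-t_k))_k$, a direct computation gives
\[ L\big(y(z),y(z')\big)=\frac{\varphi(z)\wedge\varphi(z')}{z-z'}. \]
So, as in Hermite's method, the $y(z_l)$ form an orthogonal basis modulo the radical, and $L$ has signature $\rho$ on the conjugation invariant vectors. Passing to real coordinates changes the sign of the determinant of $L$ once for each of the $k''$ complex fixed ends. Since $n-2=r'+2k''$, the Jacobian has the sign $(-1)^{k''}i^{n-2-\rho}=i^{r'-\rho}$. The twist is $i^{A-r'}$, and the claim follows.

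\textbf{Step 3:} It remains to show that
\begin{equation}\label{eq-area}
A\equiv 2m+\rho+\sum_{v\text{ real}}(\omega(v)-1)+\sum_{v\text{ complex}}\omega(v)\pmod 4 .
\end{equation}
Consider the map $\alpha=\frac1\pi\im\log f$ from the punctured upper half plane to $\RR^2/\ZZ^2$. The forms $\psi$ have arbitrary values and residues at a non-real point. As $f$ is generic, Sard's theorem therefore shows that $0$ is a regular value of $\alpha$, and that it is not a limit value at a non-real puncture. We count the preimages of the two points $\pm\epsilon\xi$ with signs, for small $\epsilon>0$.

Each solitary node contributes $\pm2$. Along the real axis $\pi\alpha(x+iy)\approx y\,\varphi(x)$, which contributes $\rho$. Near a real puncture we have
\[ \pi\alpha(t_k+\varrho e^{i\vartheta})=\vartheta u_k+\varrho\sin\vartheta\cdot(b+O(\varrho)),\qquad b=\sum_{l\ne k}\frac{u_l}{t_k-t_l}, \]
and $b\wedge u_k\ne0$ by genericity. This gives $\omega(u_k)-1$ preimages of equal sign, one for each multiple of $\pi/\omega(u_k)$ in $(0,\pi)$. So the count is congruent to the first three terms on the right of \eqref{eq-area}.

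On the other hand, cut the half plane along arcs from the real axis to the non-real punctures, and lift $\alpha$ to $\RR^2$. The count is the sum of the winding numbers of the boundary around the points of $\pm\epsilon\xi+\ZZ^2$. For the closed lattice polygon with sides $-v_k$ this sum is twice the signed area, that is $A$. Indeed, both quantities are additive, and a lattice triangle and its point reflection form a parallelogram. The actual boundary differs from this polygon in that the side of each complex end $v$ has been translated along a path. In the torus this side covers a closed geodesic $\omega(v)$ times. The geodesic starts between the points $\pm\epsilon\xi$ and ends away from both, so it passes them an odd number of times in total. This changes the count by $\omega(v)$ modulo $4$, and proves \eqref{eq-area}.
\end{proof}

\section{Strings}\label{sec-strings}

Since curves of different degrees will interact, we collect all counts in one series.

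\begin{definition}[Potentials]
A \df{letter} is a symbol $x_v$ with $v\in\ZZ^2\setminus\{0\}$, or $c_w$ with $w\in2\ZZ^2\setminus\{0\}$. Its subscript is its \df{direction}. Let $\calR$ be the commutative ring of possibly infinite complex linear combinations of monomials of bounded length in the letters and in variables $\eps_j$ for $j\in J$, where $\eps_j^2=0$. Write $\eps_K=\prod_{j\in K}\eps_j$. We give a letter its direction as degree, and $\eps_j$ the degree $v_j$. A \df{potential} is an element of $\calR$ of degree $0$ in which every term has a non-empty label set. Limits are taken coefficientwise.

The monomial of a component with label set $K$ is the product of $\eps_K$, of $x_v$ for each non-fixed real end or stem of direction $v$, and of $c_w$ for each other non-fixed end of direction $w$. For general $\calP$ let $\Phi_\calP$ be the sum of these monomials, with coefficients $\mu(C)$, over all components $C$ through $\calP$.

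The \df{broccoli potential} $\Phi^B$ is the analogous sum for broccoli curves, with a letter $x_v$ for every non-fixed end. Its coefficients are the broccoli invariants divided by $\prod_ki^{\omega(v_k)-1}$. We include the term $\eps_jx_{-v_j}$ of a straight line for each fixed end $j$; this term also occurs in $\Phi_\calP$.
\end{definition}

\begin{definition}[Brackets]
For $d=u\wedge v$ set $\beta(u,v)=i^{d-1}$ if $d$ is odd, $\beta(u,v)=d\,i^{d-1}$ if $u$ or $v$ is even, and $\beta(u,v)=0$ otherwise. Define an antisymmetric bracket by
\[ [x_u,x_v]=\beta(u,v)\,x_{u+v},\qquad [x_u,c_w]=\beta(u,w)\,c_{u+w}\quad\text{for even }u, \]
with all other brackets zero. For even $w\ne0$ set
\[ S_w=\frac12\sum_{\substack{v+v'=w\\v,v'\text{ odd}}}i^{v\wedge v'-1}x_vx_{v'}, \]
and let
\[ Q=\frac12\sum_{v\text{ odd}}x_vx_{-v},\qquad T^B=T_0+\sum_wx_{-w}S_w,\qquad T^W=T_0+\sum_wx_{-w}c_w. \]
Here $T_0=\frac16\sum(u\wedge v)\,i^{u\wedge v-1}x_ux_vx_{-u-v}$, with the sum over all $u,v$ such that $u$, $v$ and $u+v$ are odd.
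\end{definition}

Note that $\beta(u,v)$ is the multiplicity of a vertex (2), (3) or (4) if $u\wedge v>0$. In the same way $Q$ lists the vertices (1), $T^B$ the vertices (5) and (6), and $T^W$ the vertices (5) and (7). The next lemma is an algebraic form of the local identities in the proof of \cite[theorem 3.6]{GMS13}.

\begin{lemma}\label{lem-lie}
The letters $x_v$ span a Lie algebra. Extending $[x_u,\cdot\,]$ to a derivation, we have $[x_u,Q]=[x_u,T^B]=0$. Moreover, $[x_u,S_w]$ is $0$ for odd $u$, and $\beta(u,w)S_{u+w}$ for even $u$.
\end{lemma}

\begin{proof}
Consider the algebra with $z^uz^v=\zeta^{u\wedge v}z^{u+v}$ for $\zeta=ie^\eta$, as a Lie algebra modulo $z^0$. The constant term is a trace on this algebra. Hence the symmetric tensors
\[ \sum_v z^v\otimes z^{-v}\qquad\text{and}\qquad\sum_{u,v}(\zeta^{u\wedge v}+\zeta^{-u\wedge v})\,z^u\otimes z^v\otimes z^{-u-v} \]
are invariant. Set $x_v=z^v/(2i)$ for odd $v$ and $x_v=z^v/(2i\eta)$ for even $v$. As $\eta\to0$ the commutators tend to the given brackets, and the leading terms of the two tensors are multiples of $Q$ and $T^B$. The formula for $S_w$ is the coefficient of $x_{-w}$ in $[x_u,T^B]=0$.
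\end{proof}

\begin{definition}[Broken lines and strings]\label{def-broken}
Let $\Phi$ be a potential. A \df{piece} is a term of $\Phi$, or a fixed end $j$ regarded as the monomial $\eps_j$. Given pieces with disjoint label sets, draw a ray $\RR_{\ge0}u$ for each of their letters of direction $u$, and let it carry this letter. For a piece that is a fixed end draw the ray $\RR_{\ge0}v_j$ with the letter $x_{-v_j}$. Coinciding rays are moved slightly apart.

A \df{broken line} starts with a letter $X$ at a distant point in a direction $\theta$. If $\theta$ is rational, this point is taken slightly counterclockwise from all rays of direction $\theta$. The line always travels in the direction of its current letter. When it crosses a ray it may \df{absorb} it. Its letter is then replaced by the bracket of the two letters, in the order in which their determinant is positive.

Let $D_\theta(X)\in\calR$ be the sum, over all sets of pieces and all broken lines that absorb exactly one ray of each piece, of the product of the final letter (with its coefficient) and the pieces (without the absorbed letters). We extend $D_\theta$ multiplicatively and linearly. The pairs of broken lines occurring in $D_w(S_w)$ are called \df{strings}.
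\end{definition}

\begin{remark}\label{rem-broken}
The series $D_\theta(X)$ has the degree of $X$. Each of its monomials arises in only finitely many ways, since the remaining variables of a piece determine the absorbed letter. Parallel letters commute, so the order of coinciding rays does not matter. By lemma \ref{lem-lie}, $D_w(S_w)$ does not change either if we start at another place among the rays of direction $w$, keeping the side on which broken lines parallel to $w$ pass the origin.

A broken line turns monotonically around the origin until it reaches the direction of its letter. If it turns counterclockwise, an absorption replaces $X$ by $[Y,X]$, where $Y$ is the letter of the ray for a term of $\Phi$, and $Y=-x_{-v_j}$ for a fixed end. If it turns clockwise, we get $[X,Y]$.
\end{remark}

\begin{definition}[Capping and the multiplicities $\kappa$]\label{def-kappa}
Fix a total order on the subsets of $J$ that refines inclusion. Given a potential, run through the sets $K$ in this order, and replace each $c_w$ in the terms with label set $K$ by $D_w(S_w)$, computed for the current potential. Such a step leaves no $c_w$ in the terms with label set $K$, and otherwise only changes terms with larger label sets. The result $\capp(\Phi)$ therefore contains no $c_w$.

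Now let $J$ consist of $r$ real points, $s$ complex points and the fixed ends $F$ of a degree $\Delta$. A \df{real curve $C$ through $\calP$} is a set of components $C_1,\dots,C_l$ through $\calP$ whose label sets are disjoint and together contain all points; fixed ends may be left unused. Set $m(C)=\sum_km(C_k)$. The coefficient of $\eps_J\prod_{k\notin F}x_{v_k}$ in $\capp(\Phi)$ is a polynomial in finitely many coefficients of $\Phi$. Let $\kappa_0(C)$ be the factor with which the product of the coefficients of the monomials of $C_1,\dots,C_l$ occurs in it. We define
\[ \kappa(C)=\kappa_0(C)\cdot\prod_{k=1}^ni^{\omega(v_k)-1}\cdot\prod_{k=1}^l(-1)^{m(C_k)}\mu(C_k). \]
\end{definition}

So $\kappa_0(C)$ is the weighted number of ways to replace the letters $c_w$ successively by strings, such that all components and unused fixed ends are joined to one object of degree $\Delta$. The number $\kappa(C)$ depends only on the monomials of the components. It is rational, as one sees by rescaling the even letters and the $\eps_j$ of complex fixed ends by $i$.

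\section{Consistent potentials}\label{sec-words}

We now give a criterion for $\capp(\Phi)=\Phi^B$. It uses a version of the enveloping algebra in which only trees are allowed.

\begin{definition}[Words]
A \df{word} consists of disjoint non-empty sets of labels, called \df{blocks}, and a finite sequence of letters, each of which is assigned to a block. For each block, the directions of its letters and the vectors $v_j$ of its labels must add up to $0$. We also allow an auxiliary label $*$ with an arbitrary vector $v_*$. On possibly infinite linear combinations of words of bounded length we use the rules
\[ \cdots c_w\cdots\;\equiv\;\cdots S_w\cdots,\qquad \cdots XY\cdots\;\equiv\;\cdots YX\cdots\;+\;\cdots[X,Y]\cdots. \]
The last term is omitted if $X$ and $Y$ lie in the same block. Otherwise their two blocks are merged in this term.

Fix an irrational direction $\theta_0$, and order all directions clockwise starting from $\theta_0$. A word is \df{normal} if it contains no $c_w$ and its letters are sorted by direction, with some fixed order among letters on the same ray.
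\end{definition}

\begin{lemma}[Normal forms]\label{lem-normal}
Substituting $S_w$ for $c_w$ and sorting gives a well-defined normal form, which is not changed by the two rules. For words of bounded length, each of its coefficients depends on only finitely many of the original coefficients.
\end{lemma}

\begin{proof}
A word arises in only finitely many ways from a bracket, since the letters before merging are determined by the balancing of their blocks. The same is clear for the substitution, and finiteness follows.

Uniqueness of sorting follows as in the Poincar\'e--Birkhoff--Witt theorem, by induction on the length and the number of inversions. Transpositions at disjoint places commute, since the term with both brackets is present if and only if the two mergers create no cycle. The two ways to reverse three consecutive letters differ by the Jacobi identity if the letters lie in three different blocks. Otherwise there are no double brackets, and both ways give each single bracket once. Finally, the substitution respects the brackets with $c_w$ by lemma \ref{lem-lie}.
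\end{proof}

From now on $\equiv$ means equality of normal forms. By lemma \ref{lem-lie}, a block $Q$ or $T^B$ commutes with all letters.

\begin{definition}[Consistency]
For a potential $\Phi$ let $E(\Phi)$ be the following sum of words, taken over all sets of pieces with disjoint label sets. Each piece forms a block. A term of $\Phi$ contributes its coefficient and its letters, placed according to their directions. A fixed end $j$ contributes $-x_{-v_j}$, placed at the direction $v_j$. We call $\Phi$ \df{consistent} if
\[ E(\Phi)\equiv\Pi:=\prod_{j\text{ real point}}(1+Q_j)\prod_{j\text{ complex point}}(1+T^B_j), \]
where the subscript indicates the block $\{j\}$.
\end{definition}

Consistency is preserved if we restrict to a subset of $J$ by setting the other $\eps_j$ to $0$. For homogeneous $U\in\calR$ let $\langle U\rangle$ be formed like $E(\Phi)$, but with one more block that consists of $*$ and a term of $U$. If this block has additional letters $X_1\cdots X_k$ placed at the direction $\theta$, we write $\langle U\,|\,X_1\cdots X_k\rangle_\theta$.

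\begin{lemma}[Moving letters]\label{lem-move}
Let $\Phi$ be consistent.
\begin{enumerate}
\item There is an ideal $I(\Phi)\subset\calR$, closed under coefficientwise finite sums of bounded length, such that a homogeneous $U$ lies in $I(\Phi)$ if and only if $\langle U\rangle\equiv0$.
\item We have $\langle U\,|\,X_1\cdots X_k\rangle_\theta\equiv\langle U\cdot D_\theta(X_1\cdots X_k)\rangle$. In particular, $c_w-D_w(S_w)\in I(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move an inserted letter $X$ through the word to its own place. Passing a letter $Y$ of another block produces an additional term, with $[Y,X]$ if $X$ moves to the left and $[X,Y]$ if it moves to the right. In this term the piece of $Y$ has joined the block of $*$, and we continue with the new letter. The other letters of the block of $*$ play no role in this process. It thus defines series $D'_\theta(X)$ that are independent of $U$ and satisfy the formula in (b).

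(a) Let $\Lambda$ be the ring endomorphism of $\calR$ that replaces each $c_w$ by $D'_w(S_w)$. Then $\langle U\rangle\equiv\langle\Lambda U\rangle$. Every term of $\Lambda c_w$ that contains a letter $c_{w'}$ also contains some $\eps_j$. So for $N>\#J$ the image of $\Lambda^N$ contains no such letters. If $U\ne0$ contains none, then $\langle U\rangle\not\equiv0$: for a minimal label set $K$ in $U$, the words of $\langle U\rangle$ with labels $K\cup\{*\}$ have a single block, are normal, and do not cancel. Hence we can take $I(\Phi)=\ker\Lambda^N$.

(b) Move the letters along their broken lines instead. By remark \ref{rem-broken}, each crossing of a ray is an application of our second rule. It only remains to justify that a letter $X$ may jump from one end of the word to the other when its broken line passes $\theta_0$. This changes the sum by $\langle U'\cdot(D'_{\rm left}(X)-D'_{\rm right}(X))\rangle$ for some $U'$. The second factor lies in $I(\Phi)$, because
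\[ X\,E(\Phi)\equiv X\,\Pi\equiv\Pi\,X\equiv E(\Phi)\,X. \]
So the change vanishes by (a).
\end{proof}

\begin{corollary}[Properties of consistent potentials]\label{cor-cons}\leavevmode
\begin{enumerate}
\item Let $\Phi'-\Phi=\sum_K\eps_KU_K$, where the sets $K$ are non-empty and any two of them intersect. Assume that each $\Phi|_{J\setminus K}$ is consistent and $U_K\in I(\Phi|_{J\setminus K})$. Then $E(\Phi')\equiv E(\Phi)$.
\item Let $\Phi$ be consistent, and let $j$ be a new label. Then a potential $\Phi+\eps_jU$ is consistent if and only if $U$ is congruent modulo $I(\Phi)$ to $D_\theta(Q)$ for a real point, to $D_\theta(T^B)$ or equivalently $D_\theta(T^W)$ for a complex point, and to $D_{v_j}(x_{-v_j})$ for a fixed end. Here $\theta$ is arbitrary.
\item All consistent potentials have the same image under $\capp$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A word contains at most one of the new terms. So $E(\Phi')-E(\Phi)$ is the sum of the $\langle U_K\rangle$, with $*$ replaced by $K$.

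(b) For a point, the words containing $j$ add up to $\langle U\rangle$, and we need them to give $Q_j\Pi$ resp.\ $T^B_j\Pi$. For a fixed end they add up to $\langle U\rangle-\langle1\,|\,x_{-v_j}\rangle_{v_j}$, and we need them to give $0$. Now apply lemma \ref{lem-move}.

(c) Each step of capping preserves consistency by (a) and lemma \ref{lem-move}. But there is at most one consistent potential without letters $c_w$. Indeed, its terms with label set $K$ give distinct normal words, and all other words of $E(\Phi)$ with labels $K$ are determined by the terms with smaller label sets.
\end{proof}

\section{The tropical limit}\label{sec-limit}

Let $\xi\in(\RR^2)^J$ have coordinates that are linearly independent over $\QQ$. For a fixed end, $\xi_j$ stands for the line $\xi_j+\RR v_j$.

\begin{definition}[Welschinger potential]\label{def-W}
Consider oriented rational tropical curves through some of the conditions $\xi$, with vertices of types (1) to (5) and (7). At each vertex (7) choose one outgoing edge, so that the oriented paths from these edges to the ends are disjoint and consist of even edges. The edges of these paths carry letters $c_w$, and all other edges carry letters $x_v$. Let $\Phi^W_\xi$ be the sum of $\prod_Vm_V$ times the corresponding monomials, including the straight lines $\eps_jx_{-v_j}$.
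\end{definition}

If we split each end $c_{2v}$ with odd $v$ into a double end, these become the Welschinger curves of \cite[section 4]{GMS13}.

\begin{lemma}[Moving conditions to infinity]\label{lem-far}
The potential $\Phi^B$ is consistent. If the conditions $\xi_j$ are moved to infinity one after the other in suitable directions, the iterated limit of $\Phi^W_\xi$ exists and is consistent as well.
\end{lemma}

\begin{proof}
Move a point $\xi_j$ to infinity in an irrational direction $\theta$, or a fixed end so that $v_j\wedge\xi_j\to+\infty$. From a curve using this condition, remove the oriented paths that lead from it to non-fixed ends. What remains are fixed ends, and curves through other conditions that are attached by a non-fixed end. For a given coefficient there are only finitely many possible curves of this kind, and finitely many directions.

The moment $(\text{position})\wedge(\text{direction})$ of a removed path tends to infinity, and changes only by a bounded amount at each vertex. So these paths stay far from the origin, where the other curves look like the rays of definition \ref{def-broken}. Here the line of a fixed end $k$ consists of the two rays of the pieces $\eps_k$ and $\eps_kx_{-v_k}$. Hence the paths are broken lines, and conversely all broken lines arise in this way. The coefficient of $\eps_j$ therefore converges to $D_\theta(Q)$, $D_\theta(T^B)$ resp.\ $D_\theta(T^W)$, or $D_{v_j}(x_{-v_j})$. Both statements now follow by induction from corollary \ref{cor-cons} (b), since $\Phi^B$ does not depend on $\xi$.
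\end{proof}

\begin{proposition}[Tropical limit]\label{prop-limit}
For general $\calP$ we have $\Phi_{e^{-L\xi}\calP}\to\Phi^W_\xi$ as $L\to\infty$. Here we omit the countably many $L$ for which the rescaled configuration is not general.
\end{proposition}

\begin{proof}
Fix a moduli space $M$, and take solutions for $L_k\to\infty$. After passing to a subsequence, their domains converge to a stratum $\tau$. We can then write them as $u_k\cdot g_k$, where the $g_k$ lie in a compact subset of $M_\tau$ and all edge lengths of $u_k\in V_\tau$ tend to infinity. By \eqref{eq-approx} the tropical evaluation of $u_k$ differs from $L_k\xi$ by a bounded amount. So $\xi$ lies in the image of this linear map, and after a bounded change of $u_k$ we may assume that the difference is $0$. A limit $g$ of the $g_k$ then satisfies $\ev_\tau(g)=\calP$.

By remark \ref{rem-dim} the solution $g$ is regular, hence isolated. So the tropical evaluation is injective, and $u_k=L_ku$ for a tropical curve $u$ through $\xi$ with positive lengths. Conversely, by \eqref{eq-approx} and the implicit function theorem, each such pair $(u,g)$ gives exactly one solution for large $L$, with the same sign as $g$. We thus have to count these pairs.

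By injectivity no edge has order $0$. Every edge is of type $(0,1)$ by remark \ref{rem-dim}; for a non-real edge of a real curve, note that removing the two outer sides $B$ and $\bar B$ leaves a curve of index $2-2d(B)$. By lemma \ref{lem-glue} (c) we may assume that all real edges are odd. Orient each edge towards its side with $d=1$. At each vertex the number of outgoing edges then exceeds the number of marked points by one.

Now pass to the quotient by conjugation, doubling the directions of non-real edges. The line containing an edge is a non-constant linear function of the conditions that we first reach by going backwards. Different incoming edges at a vertex depend on disjoint sets of conditions. By the choice of $\xi$, a marked vertex therefore has just one marking and no incoming edge, and an unmarked vertex has at most two incoming edges, which are not parallel. An unmarked vertex with only one incoming edge would have an even real outgoing edge. So would a real vertex with a complex marking and a non-real outgoing edge. This leaves the types (1) to (5) and (7).

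The even edges that point away from the real part, resp.\ from the stem, form paths as in definition \ref{def-W}. Conversely, if we reverse the paths in a curve of that definition, every vertex (4) or (7) has exactly one outgoing edge. So each connected part of even edges has exactly one exit, which is a vertex (3) or a stem. Doubling the even edges thus gives a real tree or a pair of conjugate trees. Finally, the weighted number of solutions $g$ for a given tropical curve is $\prod_Vm_V$ by lemmas \ref{lem-glue} (b) and \ref{lem-vertex} and proposition \ref{prop-sign}.
\end{proof}

\section{Crossing a wall}\label{sec-walls}

Let $\calP(\nu)$ for $\nu\in[0,1]$ be the straight segment between two configurations whose coordinates are jointly algebraically independent, and whose real conditions lie in the same quadrants. The number of conjugate pairs is a complex enumerative number, so it is the same for all general configurations. We therefore only have to study real components.

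\begin{remark}[Generality of the segment]\label{rem-segment}
By Sard's theorem the segment is transverse to all maps $\ev_\tau$. For each $\nu$, the transcendence degree of $\calP(\nu)$ is at most one less than maximal. So by remark \ref{rem-dim}, among disjoint sides of a curve through $\calP(\nu)$ at most one can have $d<0$, and if it is real or disjoint from its conjugate then it is real with $d=-1$.

Let $C_0$ be such a side, with label set $K$. Then $C_0$ is algebraic over the field generated by the conditions in $K$, and the other conditions are general over this field. An end of order $u$ is asymptotic to an orbit of the group $\{t^u\}$, and translating a curve moves this orbit. It follows that parallel ends of $C_0$ and of curves of index $0$ with disjoint label sets outside $K$ have different orbits, even after taking absolute values of the coordinates.
\end{remark}

Fix a moduli space $M$ with odd real ends. The sets $Z_\tau=\{(g,\nu):\ev_\tau(g)=\calP(\nu)\}$ are oriented semialgebraic $1$-manifolds. We write $Z$ for the one belonging to $M$ itself. The signed count of curves is the degree of $Z\to[0,1]$. So it jumps only at finitely many values $\nu_0$, by minus the signed number of non-compact ends of $Z$ over $\nu_0$.

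\begin{lemma}[Ends of $Z$]\label{lem-ends}
The ends of $Z$ correspond to the connected components of those $Z_\tau$ for which some $u\in V_\tau\setminus\{0\}$ has positive edge lengths and tropical evaluation $0$. Each such component is an orbit of $\RR u$, and $Z$ is oriented towards the end if and only if this orbit is oriented by $u$. Up to scaling, $u$ is the only tropical curve of type $\tau$ with evaluation $0$, symmetric or not.
\end{lemma}

\begin{proof}
The tropical curves with evaluation $0$ form a rational vector space with an involution. It defines a real algebraic torus of the same dimension that acts freely on $Z_\tau$. So this dimension is at most $1$ if $Z_\tau\ne\emptyset$.

As in the proof of proposition \ref{prop-limit}, now with $\xi=0$, a divergent sequence in $Z$ has a subsequence $(L_ku)\cdot g_k$ with $L_k\to\infty$ and $g_k$ converging to a point of $Z_\tau$. Conversely, take a small slice transverse to an orbit. By \eqref{eq-approx} and the implicit function theorem, its translate by $Lu$ contains exactly one point of $Z$ for each large $L$. These points form one end, with the stated orientation.
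\end{proof}

By lemma \ref{lem-glue} (c), trees with an even real node of type $(0,1)$ contribute nothing. We now list the others.

\begin{lemma}[Boundary cases]\label{lem-cases}
Let $\tau$ be as in lemma \ref{lem-ends}, with $Z_\tau\ne\emptyset$ and without even real nodes of type $(0,1)$. Then $u$ has a real vertex $C_0$ at the origin with $d(C_0)=-1$, attached by a single edge of direction $w\ne0$ to a vertex $V\in\RR_{>0}w$. Moreover, one of the following holds.
\begin{itemize}
\item[(A)] The rest of the curve is a non-fixed complex end at $V$.
\item[(B)] Apart from this edge, $V$ has exactly two more edges, which are real, odd and parallel to $w$. Each of them is a non-fixed end, or points to the origin and ends there in a single vertex with $d=1$.
\item[(C)] $V$ lies on a path of odd real edges between two non-fixed ends, none of which is on a line through the origin. All other edges at this path lie on lines through the origin. Except for the edge to $C_0$, they are fixed ends or lead to single vertices at the origin with $d=0$.
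\end{itemize}
\end{lemma}

\begin{proof}
We work on the full tree and use the uniqueness of $u$ throughout. An edge of order $0$ has a free length. So it would be the only bounded edge, and hence real. A side of it with $d=-1$ would give a curve of index $-2$ after forgetting the node. Thus the edge would be of type $(0,1)$, which is excluded.

Let $\Sigma$ be the subgraph spanned by the vertices not at the origin. Its connected components can be rescaled separately, so it is connected. It has no markings, and the other vertices $C_k$ are each attached to it by one edge. By remark \ref{rem-segment} it has $1-\sum_kd(C_k)\le2$ non-fixed punctures. The moments $(\text{position})\wedge(\text{order})$ of the edges add up to $0$ at each vertex, and they vanish for fixed ends and for the edges to the $C_k$.

\textbf{Case 1:} Some moment is not $0$. Then $\Sigma$ has two non-fixed punctures, with opposite non-zero moments. So they are not conjugate, and hence real. One of the $C_k$ has $d=-1$, and all others have $d=0$. The moments vanish exactly away from the path between the two ends. A vertex of $\Sigma$ off this path could slide along its line through the origin, so there is none. The edges of the path are of type $(0,1)$, hence odd. This is case (C).

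\textbf{Case 2:} All moments are $0$. Then each vertex of $\Sigma$ can slide, so $\Sigma$ is a single vertex $V$, and $f_V$ covers an orbit of a one-parameter subgroup. Moving the special points of $V$ can be compensated by gluing parameters and framings. As $\dim Z_\tau=1$, the vertex $V$ is trivalent. The values $d$ of its three branches add up to $1$. They cannot include both $-1$ and $0$, by remark \ref{rem-segment}.

The three orders are collinear with sum $0$, so one of the real edges is even. This edge is a node that is not of type $(0,1)$, so its branch has $d=-1$ or $d=2$. In the second case the other values would be $-1$ and $0$. So the values are $-1,1,1$. If the last two edges are conjugate, they point away from the origin and we are in case (A). Otherwise we are in case (B).
\end{proof}

\begin{proposition}[Jumps of the potential]\label{prop-wall}
Let $\Phi^\pm$ be the limits of $\Phi_{\calP(\nu)}$ from the two sides of a value $\nu_0$. Then
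\[ \Phi^+-\Phi^-=\sum_{C_0}\eps_K\,B(C_0)\cdot\big(c_w-\tilde D_w(S_w)\big). \]
The sum runs over the curves $C_0$ as in lemma \ref{lem-cases} with even $w$. Here $K$ is the label set of $C_0$, and $B(C_0)$ is a constant times the product of the letters of its other non-fixed ends. The operator $\tilde D_w$ is $D_w$ for the potential of $\calP(\nu_0)|_{J\setminus K}$, with one change. For $v\in\RR_{<0}w$, the series $\tilde D_w(x_v)$ is the coefficient of $\eps_j$ in the potential that has an additional fixed end $j$ of direction $-v$, asymptotic to the same orbit as the end $w$ of $C_0$.
\end{proposition}

\begin{proof}
Fix $C_0$ together with a half plane, for the moment with $w$ of either parity. Let $p$ be the position of its node. The sign of an end of $Z$ records whether the gluing parameter at $p$ decreases along $Z_\tau$.

Assume first that $V$ is the only other vertex and carries just two non-fixed punctures. Smoothing the node replaces $p$ by two real ends of directions $v,v'$ at $p-\delta$ and $p+\delta$, or by a complex end at $p+i\delta$, with $\delta>0$. In both cases the new factor in the orientation is $dp\wedge d\delta$, and $\ev$ converges to the evaluation of $C_0$. Compared to $C_0$, the number $A$ increases by $v\wedge v'$ in the first case, and there is one more factor $-2i$ in the second. Up to a common factor depending only on $C_0$, the contributions are therefore
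\begin{equation}\label{eq-basic} \sum_{v+v'=w}i^{v\wedge v'}x_vx_{v'}\qquad\text{and}\qquad-2i\,c_w. \end{equation}
For even $w$ they add up to $2i\,(S_w-c_w)$. For odd $w$ there is no second contribution, and the terms $(v,v')$ and $(v',v)$ of the first cancel.

In case (B), lemma \ref{lem-glue} (b) shows that we have to replace $x_v$ in \eqref{eq-basic} by the weighted number of possible branches. This is $x_v$ if $v$ points away from the origin, and $\tilde D_w(x_v)$ otherwise. The configuration occurring here is general after a translation by $\TT_\RR$, by remark \ref{rem-segment}.

In case (C), several parallel edges may be attached at one vertex of the path. Let $t_k$ be their positions, and put the two edges of the path at $0$ and $\infty$. A character $\chi$ of $\TT$ that is constant on their orbits restricts to a non-constant monomial in $t$ on this vertex. So the order of the $|t_k|$ is determined by the values of $|\chi|$ on the orbits, and it is strict up to conjugation by remark \ref{rem-segment}. Replace the vertex by a chain with one attached edge, or conjugate pair of edges, at each vertex, in this order. For non-conjugate points with $|t_k|>|t_l|$, this replaces $t_k-t_l$ by $t_k$ in $\ev_\tau$. The omitted factors $1-t_l/t_k$ have canonical logarithms, and only move the values along the orbits. So they can be absorbed in the gluing parameters and framings of the attached edges. This is a triangular change of coordinates, which identifies the two solution sets together with their orientations and their $\RR u$-actions.

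We can now apply lemmas \ref{lem-glue} (b) and \ref{lem-vertex} to the two halves of the chain. They are broken lines starting on the ray $\RR_{>0}w$, and each of their vertices gives the multiplicity of type (2) or (3). The attached curves are components through $\calP(\nu_0)|_{J\setminus K}$, attached by a real end or a stem. An attached fixed end $k$ is the piece $\eps_k$ or $\eps_kx_{-v_k}$, depending on the side of the origin. Conversely, every such pair of broken lines gives a tree as in lemma \ref{lem-ends}. So for $v$ not parallel to $w$ we have to replace $x_v$ in \eqref{eq-basic} by the sum over all broken lines. For odd $w$ the terms still cancel. For even $w$, remark \ref{rem-broken} allows us to start counterclockwise from all parallel rays, and the formula follows.
\end{proof}

\section{The Correspondence Theorem}\label{sec-main}

\begin{theorem}[Correspondence Theorem for broccoli invariants]\label{thm-main}
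Let $\Delta=(v_1,\dots,v_n)$ be non-zero vectors in $\ZZ^2$ with sum $0$, let $F\subset\{1,\dots,n\}$, and let $r,s\ge0$ with $r+2s+|F|=n-1$. For every general configuration $\calP$ of $r$ real points, $s$ pairs of complex conjugate points and conditions for the fixed ends, we have
\[ \NB(\Delta,F)=\sum_C\kappa(C)\cdot(-1)^{m(C)}, \]
where the sum runs over the real curves through $\calP$ of definition \ref{def-kappa}, and has finitely many non-zero terms. In particular, this sum does not depend on $\calP$.
\end{theorem}

\begin{proof}
We show that $\Phi_\calP$ is consistent for all $J$ and all general $\calP$. We use induction on the number of labels, where complex labels are counted twice. Fix a normal word, and let $N(\Phi)$ be its coefficient in the normal form of $E(\Phi)-\Pi$. For our potentials this is a polynomial in finitely many coefficients, by lemma \ref{lem-normal}.

Consider a jump as in proposition \ref{prop-wall}. Any two of the label sets $K$ intersect by remark \ref{rem-segment}. Each of them contains a point since $d(C_0)=-1$. None of them consists of just one real point, since $C_0$ would then have a single puncture. So the induction hypothesis applies to $J\setminus K$, and also to $J\setminus K$ with an additional real fixed end. By corollary \ref{cor-cons} (b) and lemma \ref{lem-move} it follows that $\tilde D_w(x_v)-D_w(x_v)$ and $c_w-D_w(S_w)$ lie in the ideal of the potential for $J\setminus K$. Hence so does $c_w-\tilde D_w(S_w)$, and corollary \ref{cor-cons} (a) gives $N(\Phi^+)=N(\Phi^-)$.

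Two general configurations with their real conditions in the same quadrants can be joined by two segments as in section \ref{sec-walls}, via a third configuration independent of both. So $N(\Phi_\calP)=N(\Phi_{e^{-L\xi}\calP})$. By proposition \ref{prop-limit} this number equals $N(\Phi^W_\xi)$ for every $\xi$, and thus it is $0$ by lemma \ref{lem-far}. This completes the induction.

Now $\Phi^B$ is consistent as well, and it contains no $c_w$. By corollary \ref{cor-cons} (c) we get $\capp(\Phi_\calP)=\Phi^B$. The theorem is the comparison of the coefficients of $\eps_J\prod_{k\notin F}x_{v_k}$.
\end{proof}

Only finitely many moduli spaces enter the formula, so it holds on a dense open semialgebraic set of configurations. Passing to the limit with proposition \ref{prop-limit}, we also obtain a comparison of Welschinger and broccoli curves in all degrees.

\begin{corollary}[Welschinger and broccoli curves]
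For all tropical conditions $\xi$ as in section \ref{sec-limit} we have $\capp(\Phi^W_\xi)=\Phi^B$. \qed
\end{corollary}

For small determinants the multiplicities have a closed form.

\begin{corollary}[Degrees without reducible curves]\label{cor-small}
Assume that $F=\emptyset$, that all vectors of $\Delta$ are primitive, and that $|v_k\wedge v_l|\le2$ for all $k,l$. Then only irreducible real curves $C$ contribute to theorem \ref{thm-main}, and $\kappa(C)$ is the coefficient of $x_{v_1}\cdots x_{v_n}$ in
\[ \prod_{\text{real ends }v}x_v\cdot\prod_{\text{complex ends }w}\ \sum_{v+v'=w}i^{v\wedge v'}x_vx_{v'}. \]
\end{corollary}

\begin{proof}
Suppose that some string absorbs a ray, and take the last such string. Its final directions $v,v'$ occur in $\Delta$. It cannot start parallel to $w$, since one of $v,v'$ would then have weight at least $3$. As there are no fixed ends, its broken lines only bend away from the origin. So $w$ and the absorbed directions lie in the open cone spanned by $v$ and $v'$. They add up to $v+v'$, and hence lie in the open parallelogram spanned by these vectors. Its only possible lattice point is $(v+v')/2$, which is primitive. This is impossible since $w$ is even.

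So there is only one component, which is real since $\Delta$ has no even vector, and each $c_w$ is simply replaced by $S_w$. Here $w$ has weight $2$, so it contributes the factor $2i\,S_w$.
\end{proof}

\begin{example}[Del Pezzo surfaces and $\mathbb F_2$]
For a toric Del Pezzo degree only the terms with $v=v'$ matter. Then $\kappa(C)=1$ for the real rational curves in the linear system, and $\kappa(C)=0$ otherwise. We recover both the invariance of the Welschinger numbers of these surfaces and their equality with broccoli invariants.

For a class $D$ on the Hirzebruch surface $\mathbb F_2$, with $(-2)$-curve $E$, corollary \ref{cor-small} gives
\[ \NB(\Delta,\emptyset)=\sum_{k\ge0}(-2)^k\sum_{C\in|D-kE|}\binom{b(C)}k(-1)^{m(C)}, \]
where $b(C)$ is the number of pairs of conjugate points in $C\cap E$. The invariance of this sum is closely related to the real Abramovich--Bertram formula of \cite{BP13}.
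\end{example}

\begin{example}[Cubics with a given inflection tangent]
Let $\Delta$ consist of $(-3,0)$ and three copies each of $(0,-1)$ and $(1,1)$, and let $F=\emptyset$. The cubics of this degree have $\kappa=1$. Arguing as in corollary \ref{cor-small}, the only string that can absorb a ray has $w=(-2,0)$ and starts with $(-3,0)$ and $(1,0)$. The second of these absorbs a ray $(-1,-1)$ and becomes $(0,-1)$. The corresponding curve consists of a conic with a complex end on the line $L$, and a line with ends $\pm(1,1)$ through one real point. It has $\kappa=i^{-1}\cdot i^2\cdot2i=-2$. The broccoli invariant is $3-2s$ by \cite[example 6.11]{GMS13}, so we obtain the formula $W-2n=3-2s$ of the introduction. This matches the count $9+4\cdot(-2)=1$ for $s=1$ in \cite[example 5.20]{GMS13}.
\end{example}

\begin{example}[Fixed ends]
Consider cubics through three fixed real points of $L$ and five further points. The broccoli invariant is $6-2s$ \cite[example 6.11]{GMS13}. The pencil of these cubics contains the union of $L$ and the conic through the five points. By the usual Euler characteristic count, the signed number of irreducible rational cubics in it is $6-2s$ if the conic meets $L$ in real points, and $8-2s$ otherwise. In the second case the conic has a complex end $(-2,0)$. The string starting with $(0,-1)$ and $(-2,1)$ absorbs the three fixed ends and gives $\kappa=-2$, which is exactly the difference.

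The second case also occurs in the tropical limit, when a complex point approaches $L$. So the equality of Welschinger and broccoli numbers in \cite[corollary 5.16]{GMS13}, which is stated there for arbitrary $F$, needs such a correction if $F\ne\emptyset$.
\end{example}

Finally, we show that curves of other degrees cannot be avoided in theorem \ref{thm-main}.

\begin{proposition}[Broccoli invariants without real curves]\label{prop-nogo}
Let $\Delta=((1,0),(3,0),(0,1),(-4,-1))$ and $r=s=1$. Then $\NB(\Delta,\emptyset)=4$. But for a non-empty open set of configurations, which includes some arbitrarily close to the tropical limit, there is no real rational curve with punctures of orders $\Delta$ through the points.
\end{proposition}

\begin{proof}
Put the real tropical point at the origin, and the complex one far to the right and slightly below it. A broccoli curve has the real marking on one end, two ends at the complex marking, and one unmarked vertex. Checking the possible pairs of ends leaves one curve. It has the ends $(1,0)$ and $(3,0)$ at a vertex (6), whose even edge meets the downward edge from the real point in a vertex (3). Its multiplicity is $i^2\cdot i^{-1}\cdot4i^3=4$.

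A real curve with these orders is a graph $x=\gamma(y-a)(y-b)^3$ with real $a$ and $b$. Let $(x_1,y_1)$ be the real and $(x_2,y_2)$ the complex point, and set $\varrho=|\im y_2|/|y_2-y_1|$. Every real $a$ satisfies $|y_2-a|\ge\varrho\,|y_1-a|$. So there is no such curve if $|x_2|<\varrho^4\,|x_1|$.
\end{proof}

For these configurations the value $4$ is accounted for by the two curves $x=x_1\,g(y)^2$, where $g$ is the real quadratic polynomial with $g(y_1)=1$ and $g(y_2)=\pm\sqrt{x_2/x_1}$. By the same inequality $g$ has no real zeros. So both curves have a complex end $(4,0)$, and each of them has $\kappa=2$.

\end{document}
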